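\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\begin{document}

\title{\Large\bf Analysis of weak annihilation in the rare semileptonic
$B_c\to P(D,D_s)\,l^+l^-$ decays with a Ward identity sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak annihilation in $B_c\to D,D_s\,l^+l^-$ is allowed by both CKM factors
and colour, yet it is absent from the three point sum rule and lattice QCD
predictions for these decays. At leading order in $1/N_c$ we describe it by
one form factor $f_A$, and show that a Ward identity fixes the total weight of
its charmonium spectral function. Lattice results assign about $55\%$ of this
weight to the $J/\psi$. We assume that the remaining spectral function is
non-negative, a property that we prove for the bare quark loop. Then $f_A$ is
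bounded from both sides without any model wave function. Its heavy quark limit
lies between the bounds. For $l=e,\mu$ and $2\le q^2\le6\GeV^2$ we obtain
${\cal B}(B_c\to D_sl^+l^-)=(5.2\pm0.6\pm0.9)\times10^{-8}$ and
${\cal B}(B_c\to Dl^+l^-)=(1.8\pm0.2\pm0.4)\times10^{-9}$, twice the values
given by the lattice form factors alone.
\end{abstract}

\section{Introduction}

The LHC has made rare $B_c$ decays an experimental subject. LHCb has set the
limit $(f_c/f_u)\,{\cal B}(B_c\to D_s\mu^+\mu^-)<9.6\times10^{-8}$, where
$f_{c,u}$ are fragmentation fractions \cite{LHCbDs}, and much larger samples
are planned. A reliable standard model (SM) prediction for $B_c\to Pl^+l^-$,
$P=D,D_s$, is needed for three reasons: 1) These decays probe the flavour
changing neutral currents $b\to d,s$. 2) They can test, with a different
spectator quark, the shift of the Wilson coefficient $C_9$ suggested by
$B\to K^{(*)}\mu^+\mu^-$ data \cite{MYS}. 3) Their ratio gives access to
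$|V_{td}/V_{ts}|$.

The form factors $f_+$, $f_-$, $f_T$ and the branching fractions were
calculated with three point QCD sum rules by Azizi and Khosravi \cite{AK}, and
earlier in a quark model \cite{RCQM}. The best predictions now rest on the
lattice form factors of the HPQCD collaboration \cite{HPQCD}, which also enter
the recent analysis \cite{DN}. These works take over the amplitude of
$B\to Kl^+l^-$. In the $B_c$, however, the spectator can annihilate with the
$b$ quark at tree level without CKM suppression. This mechanism has been
studied for $B_c\to D_s^*\gamma$ \cite{DLY} and for $B_c\to D^*l^+l^-$
\cite{Aarfi}. The work closest to ours is that of Ju et al.\ \cite{Ju}, who
included it for the pseudoscalar modes and stressed its importance. They used
Bethe--Salpeter wave functions with free quark propagators, and added the
colour favoured charmonium poles as a separate contribution.

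Here we determine the annihilation amplitude from a sum rule and lattice
input, with no wave function model. We find that it doubles the rates at low
$q^2$, whereas the form factor error quoted in \cite{HPQCD} for the $D_s$ mode
in this region is $14\%$. The tools have been used before in other settings.
Ward identities control the annihilation contact terms in $B\to V\gamma$
\cite{Ward} and constrain $B\to\gamma^*$ form factors at $q^2=0$
\cite{Bgamma}. Dispersion relations in $q^2$ have been applied to non-local
amplitudes in $B$ and $D$ decays \cite{Disp}. Normalizing a sum over vector
mesons by a charge goes back to \cite{GZ}. To our knowledge, the resulting sum
rule and bounds for $B_c\to Pl^+l^-$ are new. We do not improve the local form
factors, which we take from the lattice. The $\nu\bar\nu$ modes have no photon
exchange and are unchanged. Our bounds do not reach the $\tau^+\tau^-$ modes.

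In section 2 we derive the annihilation form factor, its sum rule and its
bounds. Section 3 gives the heavy quark limit. Section 4 contains the numerical
analysis and the comparison with earlier predictions. The bare loop spectral
density is calculated in appendix--A.

\section{Sum rule for the annihilation form factor of the
$B_c\to(D,D_s)l^+l^-$ transitions}

We consider $B_c^-(p)\to P^-(p')l^+l^-$ and write $q=p-p'$, ${\cal P}=p+p'$,
$M=m_{B_c}$, $m=m_P$ and $\Delta=M^2-m^2$. With $q_i=d,s$ and
$\lambda_U=V_{Ub}V^*_{Uq_i}$, the effective Lagrangian is
\begin{align}
{\cal L}={}&\frac{G_F\alpha}{2\sqrt2\pi}\lambda_t\Big[
\bar q_i\gamma_\mu(1-\gamma_5)b\;\bar l\gamma^\mu(C_9^{eff}+C_{10}\gamma_5)l
\nonumber\\
&-2C_7^{eff}\frac{m_b}{q^2}\,\bar q_i\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)b\;
\bar l\gamma^\mu l\Big]
-\frac{G_F}{\sqrt2}\lambda_c\big[a_1O+2C_1O^{(8)}\big]. \label{L}
\end{align}
Here $O=\bar q_i\gamma^\nu(1-\gamma_5)c\;\bar c\gamma_\nu(1-\gamma_5)b$,
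$O^{(8)}$ is its colour octet partner, and $a_1=C_2+C_1/N_c$. Contracting the
two charm fields with each other gives the usual charm loop, which is counted
in $C_9^{eff}$. Contracting them with the two mesons gives the annihilation
amplitude. The local form factors are defined by
\begin{align}
\langle P|\bar q_i\gamma_\mu b|B_c\rangle&=f_+{\cal P}_\mu+f_-q_\mu,\nonumber\\
\langle P|\bar q_i\,i\sigma_{\mu\nu}q^\nu b|B_c\rangle&=
-\frac{f_T}{M+m}\,(q^2{\cal P}_\mu-\Delta\,q_\mu).
\end{align}
For the axial currents $A_B^\nu=\bar c\gamma^\nu\gamma_5b$ and
$A_P^\nu=\bar q_i\gamma^\nu\gamma_5c$ we set
\begin{equation}
\langle0|A_B^\nu|B_c\rangle=if_{B_c}p^\nu,\qquad
\langle P|A_P^\nu|0\rangle=-if_Pp'^\nu. \label{dc}
\end{equation}
Both mesons have the same phase convention, so $f_+$ is positive, as in
\cite{HPQCD}.

Let $J^\mu$ be the electromagnetic current of the quarks. For any operator $X$
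define
\[
[X]^\mu=i\int d^4x\,e^{iqx}\,T\{J^\mu(x)X(0)\}.
\]
This is the first order response of $X$ to a field $a_\mu\propto e^{iqx}$
coupled through $a_\mu J^\mu$. The lepton pair supplies the field
$a_\mu=-(4\pi\alpha/q^2)\,\bar l\gamma_\mu l\,e^{iqx}$, so that
\begin{equation}
{\cal M}_{ann}=\frac{G_F}{\sqrt2}\lambda_ca_1\frac{4\pi\alpha}{q^2}\,
K^\mu\,\bar l\gamma_\mu l,\qquad K^\mu=\langle P|[O]^\mu|B_c\rangle.
\label{Mann}
\end{equation}

We work at leading order in $1/N_c$. Gluon exchange between the two colour
singlet currents of $O$ is of relative order $1/N_c^2$. So is the term
$C_1O^{(8)}$, since $C_1$ is of order $1/N_c$. The matrix element therefore
factorizes, with the photon emitted from either factor. The vector parts of the
weak currents give $\epsilon^{\mu\nu\rho\sigma}p_\rho q_\sigma$, which vanishes
on contraction with $p_\nu$ or $p'_\nu$. Hence
\begin{equation}
K^\mu=-if_Pp'_\nu\langle0|[A_B^\nu]^\mu|B_c\rangle
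+if_{B_c}p_\nu\langle P|[A_P^\nu]^\mu|0\rangle. \label{K1}
\end{equation}

Next we use the equations of motion in the external field,
\begin{align*}
(\partial_\nu+ia_\nu)A_B^\nu&=j_B\equiv(m_b+m_c)\,\bar c\,i\gamma_5b,\\
(\partial_\nu-ia_\nu)A_P^\nu&=j_P\equiv(m_c+m_{q_i})\,\bar q_i\,i\gamma_5c.
\end{align*}
Put $T_B^\mu=\langle0|[j_B]^\mu|B_c\rangle$ and
$T_P^\mu=\langle P|[j_P]^\mu|0\rangle$. At first order in $a_\mu$ these
equations read
\begin{align}
-ip'_\nu\langle0|[A_B^\nu]^\mu|B_c\rangle&=T_B^\mu+f_{B_c}p^\mu,\nonumber\\
ip_\nu\langle P|[A_P^\nu]^\mu|0\rangle&=T_P^\mu+f_Pp'^\mu,
\end{align}
and Eq.~(\ref{K1}) becomes
\begin{equation}
K^\mu=f_PT_B^\mu+f_{B_c}T_P^\mu+f_{B_c}f_P{\cal P}^\mu. \label{K2}
\end{equation}

A pure gauge field only rotates the phases of $j_B$ and $j_P$, whose charges
are $-1$ and $+1$. By Eq.~(\ref{dc}), $\langle0|j_B|B_c\rangle=f_{B_c}M^2$ and
$\langle P|j_P|0\rangle=f_Pm^2$. The electromagnetic Ward identities are thus
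$q\cdot T_B=-f_{B_c}M^2$ and $q\cdot T_P=f_Pm^2$. Since
$q\cdot{\cal P}=\Delta$, their general solution is
\begin{align}
T_B^\mu&=-f_{B_c}M^2\Big[\frac{{\cal P}^\mu}{\Delta}F_B(q^2)
+\frac{q^\mu}{q^2}\big(1-F_B(q^2)\big)\Big],\nonumber\\
T_P^\mu&=f_Pm^2\Big[\frac{{\cal P}^\mu}{\Delta}F_P(q^2)
+\frac{q^\mu}{q^2}\big(1-F_P(q^2)\big)\Big]. \label{T}
\end{align}
There is no massless hadron to produce a pole at $q^2=0$, so
\begin{equation}
F_B(0)=F_P(0)=1. \label{norm}
\end{equation}
For each such function we write $W=(F-1)/q^2$. When Eq.~(\ref{T}) is inserted
in Eq.~(\ref{K2}), the point-like terms cancel and we are left with
\begin{equation}
K^\mu=-\frac{f_A}{8\pi^2}\,(q^2{\cal P}^\mu-\Delta\,q^\mu),\qquad
f_A(q^2)=8\pi^2f_{B_c}f_P\,\frac{M^2W_B-m^2W_P}{M^2-m^2}. \label{fA}
\end{equation}

This amplitude is gauge invariant at every $q^2$, and emission from the final
meson is suppressed by $m^2/M^2<0.1$. A similar looking formula was obtained
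for $B\to\pi,K$ by keeping only the ground state pseudoscalar poles
\cite{Guevara}. It contains the on-shell electromagnetic form factors, with the
weights $M^2$ and $m^2$ interchanged. Eq.~(\ref{fA}) includes all intermediate
states, as is necessary for $W_P$ to drop out when $A_P^\nu$ is conserved.

Each flavour current in $J^\mu$ is conserved separately, and photon emission
from sea quarks is of higher order in $1/N_c$. Therefore
\begin{equation}
F_B=\tfrac23F_c+\tfrac13F_b,\qquad F_P=\tfrac23F_{P,c}+\tfrac13F_{P,q},
\end{equation}
and each of the four functions obeys Eq.~(\ref{norm}). The dominant one is
$F_c$, defined by the first line of Eq.~(\ref{T}) with
$J^\mu\to\bar c\gamma^\mu c$. The other three are small and are evaluated in
section 3.

At fixed $p'^2$, the limit $q^2\to-\infty$ is a light cone limit with one hard
propagator. As for the photon--pion transition form factor \cite{LB}, $F_c$
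then falls like $1/q^2$ up to logarithms. Appendix--A confirms this for the
bare loop. We can thus write a dispersion relation without subtraction,
\begin{equation}
F_c(q^2)=\int dt\,\frac{t\,\rho(t)}{t-q^2}. \label{disp}
\end{equation}
A narrow vector charmonium $V$ enters $T_B^\mu$ as
$\langle0|\bar c\gamma^\mu c|V\rangle\langle V|j_B|B_c\rangle/(m_V^2-q^2)$,
where
\[
\langle0|\bar c\gamma^\mu c|V\rangle=f_Vm_V\epsilon^\mu,\qquad
\langle V|j_B|B_c\rangle=2m_VA_0^V(m^2)\,\epsilon^*\!\cdot p,
\]
and $A_0^V$ is the usual semileptonic form factor. The polarization sum gives
$-\frac12{\cal P}^\mu$ plus a multiple of $q^\mu$. Comparing with
Eq.~(\ref{T}), we find that $V$ contributes $w_V\,\delta(t-m_V^2)$ to $\rho$,
with
\begin{equation}
w_V=\frac{f_V}{f_{B_c}}\Big(1-\frac{m^2}{M^2}\Big)A_0^V(m^2). \label{w}
\end{equation}
Eqs.~(\ref{norm}) and (\ref{disp}) now give the sum rule
\begin{equation}
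\int dt\,\rho(t)=\sum_Vw_V+\int_{\rm continuum}\!\!dt\,\rho(t)=1, \label{SR}
\end{equation}
together with the representation
\begin{equation}
W_c(q^2)=\int dt\,\frac{\rho(t)}{t-q^2}. \label{Wc}
\end{equation}
No expansion in $\alpha_s$ or in the quark velocities was used in
Eq.~(\ref{SR}).

To learn about the sign of $\rho$ we use the three point correlator of
$\bar c\gamma^\mu c$, $j_B$ and $j_B^\dagger$, at $p'^2=m^2$ and spacelike $q$.
The $B_c$ pole in the coefficient of ${\cal P}^\mu$ is
$-(f_{B_c}M^2)^2F_c/[\Delta(M^2-p^2)]$. We multiply this coefficient by
$p^2-m^2$, take the Borel transform $p^2\to M_1^2$, subtract the continuum above
$s_0$ and divide by the two point sum rule for $j_B$. The bare loop gives
\begin{align}
\rho^{\rm bare}(t)&=\frac{\int_{m_+^2}^{s_0}ds\,g(s)\,\rho_s(t)}
{\int_{m_+^2}^{s_0}ds\,g(s)},\nonumber\\
g(s)&=\frac{s-m_-^2}{s}\,\lambda^{1/2}(s,m_b^2,m_c^2)\,e^{-s/M_1^2},
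\label{bare}
\end{align}
where $m_\pm=m_b\pm m_c$ and $\lambda$ is the triangle function. Here $\rho_s$
is the spectral function of a free $b\bar c$ pair of mass $\sqrt s$. On its
support,
\begin{equation}
\rho_s(t)=\frac{2s(s-m^2)\big[m_bm_-(s+m^2-t)-sm^2-m_+m_-^3\big]}
{(s-m_-^2)\,\lambda^{1/2}(s,m_b^2,m_c^2)\,\lambda^{3/2}(s,m^2,t)}.
\label{rhos}
\end{equation}
In appendix--A we derive this expression and prove that it has unit area and is
non-negative for $s<(m_b^2-m_c^2)^2/m^2$. This limit exceeds $100\GeV^2$, far
above the threshold $s_0=45$--$50\GeV^2$ \cite{AK}. Hence
$\rho^{\rm bare}\ge0$ for every Borel parameter. The $J/\psi$ is dual to the
lowest part of this density, which fixes the sign of its weight:
$w\equiv w_{J/\psi}>0$. We take the size of $w$ from the lattice.

The next state after the $J/\psi$ lies at $t_1=m_{\psi(2S)}^2$. Let
$S(t)=\int^tdt'\rho(t')$ be the partial sum in Eq.~(\ref{SR}). Integrating
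Eq.~(\ref{Wc}) by parts, we get
\begin{equation}
W_c(q^2)=\frac{w}{m_{J/\psi}^2-q^2}
+\int_{t_1}^\infty dt\,\frac{S(t)-w}{(t-q^2)^2}. \label{parts}
\end{equation}
The function $S$ starts at $w$ and ends at $1$. We assume that it stays between
these values,
\begin{equation}
w\le S(t)\le1\qquad(t\ge t_1). \label{P}
\end{equation}
This is weaker than $\rho\ge0$. It is supported by Eq.~(\ref{bare}), but we
have not proved it in full QCD. For $q^2<m_{J/\psi}^2$ it gives
\begin{equation}
\frac{w}{m_{J/\psi}^2-q^2}\;\le\;W_c(q^2)\;\le\;
\frac{w}{m_{J/\psi}^2-q^2}+\frac{1-w}{m_{\psi(2S)}^2-q^2}. \label{bounds}
\end{equation}
If $S$ leaves the interval (\ref{P}) by at most $\eta$, Eq.~(\ref{parts}) shows
that each bound moves by at most $\eta/(t_1-q^2)$.

We close this section with the decay width. By Eqs.~(\ref{L}), (\ref{Mann}) and
(\ref{fA}), annihilation adds $\xi a_1f_A$ to $C_9^{eff}f_+$, where
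$\xi=-\lambda_c/\lambda_t$. For negligible lepton mass,
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2\alpha^2|\lambda_t|^2M^3}{3\cdot2^9\pi^5}\,
\phi^{3/2}\Big[\big|C_Vf_++\xi a_1f_A\big|^2+\big|C_{10}f_+\big|^2\Big],
\label{width}
\end{equation}
with
\[
C_V=C_9^{eff}+\frac{2m_b}{M+m}\,C_7^{eff}\,\frac{f_T}{f_+},\qquad
\phi=\lambda\Big(1,\frac{m^2}{M^2},\frac{q^2}{M^2}\Big).
\]
Since $C_V>0$ and ${\rm Re}\,\xi\simeq1$, the interference is constructive
below the $J/\psi$.

\section{Heavy quark limit of the annihilation form factor}

This limit gives an evaluation of $f_A$ that uses neither $A_0^{J/\psi}$ nor
the assumption (\ref{P}). It also supplies the three small terms. At lowest
order in $\alpha_s$ and in the relative velocity, the $\bar c$ carries momentum
$xp$, with $x=m_c/(m_b+m_c)$. The tree diagram, Eq.~(\ref{tree}) of the
appendix, then reduces to
\begin{equation}
-f_{B_c}M^2\,\frac{(2xp-q)^\mu}{2x\,p\cdot q-q^2}
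=-f_{B_c}M^2\,\frac{x{\cal P}^\mu-(1-x)q^\mu}{x\Delta-(1-x)q^2}.
\end{equation}
Comparison with Eq.~(\ref{T}) gives $F_c=s_c/(s_c-q^2)$ with
$s_c=x\Delta/(1-x)$. Emission from the $b$ quark follows from $x\to1-x$.
Emission from the final meson follows by crossing, $\Delta\to-\Delta$, with
constituent masses $m_c$ and $\bar\Lambda=m-m_c$. All four functions take the
form $W_j^{HQ}=1/(s_j-q^2)$, where
\begin{equation}
s_c=\frac{m_c}{m_b}\Delta,\quad s_b=\frac{m_b}{m_c}\Delta,\quad
s_{P,c}=-\frac{m_c}{\bar\Lambda}\Delta,\quad
s_{P,q}=-\frac{\bar\Lambda}{m_c}\Delta. \label{HQ}
\end{equation}
These expressions apply away from the resonances. The last one is only an
estimate, because the light quark is relativistic, and we give it a large error
below.

For $m,m_c\ll M$ the leading term is
$f_A=\frac23\,8\pi^2f_{B_c}f_P/(Mm_c-q^2)$. In sign and normalization this is
the annihilation term of QCD factorization \cite{BFS}, with the spectator light
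cone momentum fixed at $m_c$.

The function $W_c^{HQ}$ is a single pole of weight one, so the quark diagram
exhausts the sum rule (\ref{SR}). The colour favoured $J/\psi$ and $\psi(2S)$
poles are part of that same weight. Adding them to the quark diagram, as in
\cite{Ju}, counts these states twice.

\section{Numerical analysis}

We use $M=6.2745$, $m_{D_s}=1.9684$, $m_D=1.8697$, $m_{J/\psi}=3.0969$ and
$m_{\psi(2S)}=3.6861\GeV$ \cite{PDG}. The lattice decay constants are
$f_{B_c}=427(6)$, $f_{J/\psi}=410.4(1.7)$, $f_{D_s}=249.9(5)$ and
$f_D=212.0(7)$~MeV \cite{decay}. The lattice parametrization of \cite{Jpsi}
gives $A_0^{J/\psi}=0.48$, $0.62$ and $0.63$ at momentum transfers $0$, $m_D^2$
and $m_{D_s}^2$. We assign these values an $8\%$ error. Eq.~(\ref{w}) yields
\begin{equation}
w=0.546\pm0.044\quad(D_s),\qquad w=0.543\pm0.044\quad(D).
\end{equation}
In Eq.~(\ref{HQ}) we take $m_b=4.8$ and $m_c=1.5\GeV$. We set $a_1=1.0\pm0.1$.
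This error is the nominal size of the $1/N_c^2$ terms, and is larger than the
neglected QCD penguin coefficients.

We work in the window $2\le q^2\le6\GeV^2$, which avoids both the lightest
vector mesons and the $J/\psi$. Eq.~(\ref{fA}) becomes
\[
f_A=(6.23\GeV^2)\,W_c+\delta\quad(D_s),\qquad
f_A=(5.23\GeV^2)\,W_c+\delta\quad(D),
\]
where $\delta\simeq0.05$ collects the three small terms of Eq.~(\ref{HQ}). We
give $\delta$ an error of $\pm0.1$. This is the average change in the window if
$W_{P,q}$ is replaced by a $\phi$ meson pole of unit weight. Table 1 shows the
bounds on $f_A$ and its heavy quark limit. The limit lies between the bounds at
every point, close to the upper one.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
&\multicolumn{3}{c||}{$B_c\to D_s$}&\multicolumn{3}{c|}{$B_c\to D$}\\ \hline
$q^2$ (GeV$^2$)&2&4&6&2&4&6\\ \hline\hline
$\delta$&0.057&0.054&0.052&0.048&0.045&0.043\\
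$f_A$, lower bound&0.50&0.66&1.00&0.42&0.55&0.83\\
$f_A$, upper bound&0.75&0.96&1.37&0.63&0.80&1.15\\
$f_A^{HQ}$&0.74&0.93&1.28&0.62&0.77&1.05\\ \hline
$f_+$&0.248&0.287&0.335&0.212&0.245&0.285\\
$\phi^{3/2}$&0.590&0.465&0.355&0.614&0.487&0.377\\ \hline
\end{tabular}
\caption{The annihilation form factor from Eq.~(\ref{bounds}), its heavy quark
limit, and the other functions entering the width, at central inputs.}
\end{table}

Two measurements test our input. The first is the residue of the amplitude at
the $J/\psi$. With the charm loop included, it is proportional to
$a_1f_PA_0^{J/\psi}(m^2)+a_2f_{J/\psi}f_+(m_{J/\psi}^2)$, where
$a_2=C_1+C_2/N_c$. Using $f_\pi=130.2$~MeV, the phase space ratio $0.454$ and
Eq.~(\ref{fp}) below, we find
\[
\frac{{\cal B}(B_c\to J/\psi D_s)}{{\cal B}(B_c\to J/\psi\pi)}
=2.9\,\Big(1+1.2\,\frac{a_2}{a_1}\Big)^2.
\]
This is $2.9$ for $a_2=0$ and $3.8$ for the leading order value
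$a_2\simeq0.12$. The measured ratio is $2.90\pm0.57\pm0.24$ \cite{LHCb1}, so the
ratio of amplitudes is reproduced to about $15\%$.

The second concerns the sum rule at $m^2\simeq0$, where $w=0.46$. The measured
ratio of the $\psi(2S)\pi$ and $J/\psi\pi$ rates is $0.254\pm0.019$
\cite{LHCb2}. With the phase space ratio $0.648$ and
$f_{\psi(2S)}/f_{J/\psi}=0.71$, it gives $|w_{\psi(2S)}|=0.20$. This is less
than the remaining weight $0.54$, as Eq.~(\ref{P}) requires. The sign of this
weight is not measured.

For $f_+$ we use the lattice values at the two ends of the physical region
\cite{HPQCD}. They are $0.217(18)$ and $1.45(12)$ for the $D_s$, and $0.186(23)$
and $1.50(18)$ for the $D$. We interpolate between them with
\begin{equation}
f_+(q^2)=f_+(0)\,\big(1-q^2/m_*^2\big)^{-n}, \label{fp}
\end{equation}
where $m_*=m_{B_s^*}$, $n=1.9$ for the $D_s$ and $m_*=m_{B^*}$, $n=1.8$ for the
$D$. We assign errors of $9\%$ and $13\%$, respectively. As a check,
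Eq.~(\ref{fp}) gives
$\Gamma(B_c\to D\mu\nu)/|\eta_{EW}V_{ub}|^2\simeq4.6\times10^{12}\,{\rm s}^{-1}$,
against $4.43(63)\times10^{12}\,{\rm s}^{-1}$ from the full lattice fit.

We take $C_{10}=-4.2$, $C_7^{eff}=-0.30$ and $C_9^{eff}=4.3\pm0.3$
(cf.\ \cite{BFS}). The last error allows for the ordinary quark loop and
spectator scattering terms, whose small strong phases we neglect. We use
$\overline m_b=4.2\GeV$ and the lattice $B_c\to D_s$ ratio $f_T/f_+=1.4\pm0.3$ at
$q^2=0$, applied to both modes throughout the window. This gives
$C_V=3.9\pm0.3$. The other inputs are $\alpha=1/133$ and $\tau_{B_c}=0.510$~ps,
with $|\lambda_t|=0.041$, $\xi=1$ for the $D_s$ and $|\lambda_t|=0.0086$,
$\xi=1.01-0.42i$ for the $D$ \cite{PDG}.

By Eq.~(\ref{width}), the CP averaged branching fraction in the window is
\begin{equation}
{\cal B}={\cal N}\big[(C_V^2+C_{10}^2)I_0+2a_1C_V\,{\rm Re}\,\xi\;I_1
+a_1^2|\xi|^2I_2\big], \label{BR}
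\end{equation}
where $I_k=\int dq^2\,\phi^{3/2}f_+^{2-k}f_A^k$. The prefactor ${\cal N}$ is
$5.26\times10^{-9}\GeV^{-2}$ for the $D_s$ and $2.31\times10^{-10}\GeV^{-2}$ for
the $D$. Eq.~(\ref{BR}) increases with $f_A$, so the bounds on $f_A$ carry over
to ${\cal B}$. Simpson's rule on the points of Table 1 is accurate to about one
percent and gives, in GeV$^2$,
\begin{align*}
D_s:&\quad I_0=0.153,\quad I_1=0.364\text{--}0.522,\quad
I_2=0.88\text{--}1.80,\\
D:&\quad I_0=0.117,\quad I_1=0.272\text{--}0.392,\quad
I_2=0.64\text{--}1.33.
\end{align*}
The ratio $R$ of the rates with and without annihilation therefore satisfies,
at central inputs,
\begin{equation}
1.74\le R_{D_s}\le2.17,\qquad1.76\le R_D\le2.22. \label{R}
\end{equation}
The heavy quark limit gives $R\simeq2.1$ for both modes. The enhancement also
survives a sizeable failure of Eq.~(\ref{P}). Suppose that $S$ stayed below $w$
for all $t\ge t_1$ by $\eta=0.2$, the size of the $\psi(2S)$ weight found above.
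Then $R_{D_s}$ would still be $1.57$.

Table 2 compares our branching fractions with those that follow from the local
form factors alone. The first error is the half width of the interval
(\ref{R}). The second combines in quadrature the errors of $f_+$, $a_1$, $w$,
$\delta$ and $C_V$, and $4$--$5\%$ for $|\lambda_t|^2$. It is dominated by
$f_+$. The errors assigned to $a_1$, $\delta$ and $C_9^{eff}$ are estimates of
uncalculated terms.

\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}
\hline
&$10^8\,{\cal B}(B_c\to D_sl^+l^-)$&$10^9\,{\cal B}(B_c\to Dl^+l^-)$\\
\hline\hline
sum rule $f_+$ \cite{AK}, $f_A=0$&$1.3$&$1.0$\\
lattice $f_+$ \cite{HPQCD}, $f_A=0$&$2.6\pm0.5$&$0.9\pm0.2$\\
this work&$5.2\pm0.6\pm0.9$&$1.8\pm0.2\pm0.4$\\ \hline
ratio $R$&$2.0\pm0.2\pm0.2$&$2.0\pm0.2\pm0.3$\\ \hline
\end{tabular}
\caption{Branching fractions for $l=e,\mu$ and $2\le q^2\le6\GeV^2$. The first
two rows are our evaluation of Eq.~(\ref{BR}) with the same $C_V$, $C_{10}$ and
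${\cal N}$ as the third.}
\end{table}

To summarize, a Ward identity fixes the total charmonium weight in the
annihilation amplitude of $B_c\to(D,D_s)l^+l^-$, and lattice QCD determines more
than half of it. At leading order in $1/N_c$, and under the condition
(\ref{P}), this confines the amplitude to the interval given by
Eq.~(\ref{bounds}). The SM branching fractions at low $q^2$ are then about twice
those obtained from the lattice form factors alone. The effect is equivalent to
raising $C_9$ by $f_A/f_+\simeq2$--$4$. This is several times larger than the
new physics shift favoured by $b\to s\mu^+\mu^-$ fits \cite{MYS}, and has the
opposite sign. It must be included before these decays are used to test that
shift.

\appendix
\begin{center}{\Large\bf Appendix--A}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we derive Eq.~(\ref{rhos}) and prove its positivity and normalization. We
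assume
\begin{equation}
m<m_-,\qquad m_+^2<s<m_+^2m_-^2/m^2. \label{range}
\end{equation}
Cutting the bare loop at $p^2=s$ puts a $\bar c$ of momentum $k$ and a $b$ of
momentum $r=p-k$ on shell. By the Dirac equation, emission from the $\bar c$
inserts the factor $(\gamma^\mu\sla q-2k^\mu)/{\cal D}$, where
${\cal D}=2k\cdot q-q^2-i0$. For an insertion $X$, the spin sum between the two
pseudoscalar vertices is ${\rm Tr}[(\sla k-m_c)X(m_b-\sla r)]$. For $X=1$ it
equals $-2\sigma$, where $\sigma=s-m_-^2$. Dividing the three point cut by the
two point cut gives the free pair version of $T_B^\mu/(f_{B_c}M^2)$, namely
\begin{equation}
-\Big\langle\frac{N^\mu}{\cal D}\Big\rangle,\qquad
N^\mu=(2k-q)^\mu+\frac2\sigma\big(p^\mu\,k\cdot q-k^\mu\,p\cdot q\big).
\label{tree}
\end{equation}
The brackets average over the direction of $k$ in the rest frame of $p$. We
define $F_s$ by writing the coefficient of ${\cal P}^\mu$ in
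$\langle N^\mu/{\cal D}\rangle$ as $F_s/(s-m^2)$. Then
$\rho_s(t)={\rm Im}F_s(t)/(\pi t)$.

On the cut $q^2=t$ we have $2k\cdot q=t$. In the rest frame of $q$,
\[
\sigma{\bf N}=t\,{\bf p}+2(\sigma-p\cdot q)\,{\bf k},\qquad
2{\bf p}\cdot{\bf k}=p\cdot q-2p\cdot k,
\]
and $t\,{\bf p}^2=(p\cdot q)^2-st=\frac14\lambda(s,m^2,t)$. Substituting
$2p\cdot q=s+t-m^2$ and $2p\cdot k=s-m_+m_-$, we obtain
\begin{equation}
h\equiv\sigma\,{\bf N}\cdot{\bf p}=m_bm_-(s+m^2-t)-sm^2-m_+m_-^3. \label{h}
\end{equation}
Furthermore,
\[
F_s=\frac{s-m^2}{2{\bf p}^2}
\Big\langle\frac{{\bf N}\cdot{\bf p}}{\cal D}\Big\rangle,\qquad
\langle\delta({\cal D})\rangle=
\frac{s}{\lambda^{1/2}(s,m_b^2,m_c^2)\,\lambda^{1/2}(s,m^2,t)}.
\]
These relations give Eq.~(\ref{rhos}).

To find the sign of $h$, note that $k'=q-k$ is also on shell on the cut. Define
$y_1=k\cdot r/(m_bm_c)$, $y_2=k'\cdot r/(m_bm_c)$ and $y_3=k\cdot k'/m_c^2$.
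From $s=(r+k)^2$, $m^2=(r-k')^2$ and $t=(k+k')^2$ we have
\begin{equation}
y_1\pm1=\frac{s-m_\mp^2}{2m_bm_c},\qquad
y_2\pm1=\frac{m_\pm^2-m^2}{2m_bm_c},\qquad t=2m_c^2(1+y_3). \label{y}
\end{equation}
In the rest frame of the $b$ quark,
$y_1y_2-y_3={\bf k}\cdot{\bf k}'/m_c^2$. The support of $\rho_s$ is therefore
\[
|y_1y_2-y_3|\le\sqrt{(y_1^2-1)(y_2^2-1)}.
\]
In these variables Eq.~(\ref{h}) reads
\[
h=2m_bm_c^2\big[m_+(y_1+1)(y_2-1)+m_-(y_1y_2-y_3)\big].
\]
Thus $h\ge0$ on the whole support provided that
\[
m_+^2(y_1+1)(y_2-1)-m_-^2(y_1-1)(y_2+1)\ge0.
\]
By Eq.~(\ref{y}) the left side equals $(m_+^2m_-^2-sm^2)/(m_bm_c)$, which is
positive in the range (\ref{range}). This proves $\rho_s\ge0$.

For the normalization we need three facts. First, $q\cdot N={\cal D}$, so
$F_s(0)=1$.

Second, let $z$ be the cosine of the angle between ${\bf k}$ and ${\bf q}$ in
the rest frame of $p$. For every $z$, ${\cal D}$ is positive at $q^2=0$. At
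$q^2=(\sqrt s-m)^2$ it equals $(\sqrt s-m)(m-m_+m_-/\sqrt s)$, which is
negative. So ${\cal D}(z)$ and ${\cal D}(-z)$ each vanish between these points.
Their product is a quadratic polynomial in $q^2$, so there are no other zeros,
and $F_s$ has only the real cut found above.

Third, write the part of $k$ in the plane of $p$ and $q$ as $Ap+Bq$. Then
\[
F_s=(s-m^2)\Big\langle\frac{A+Bq^2/\sigma}{\cal D}\Big\rangle.
\]
At large $|q^2|$ both $A$ and $Bq^2$ are bounded, while $|{\cal D}|$ grows like
$|q^2|$. Hence $F_s=O(1/q^2)$. Cauchy's theorem now gives Eq.~(\ref{disp}) for
$F_s$, and setting $q^2=0$ gives $\int dt\,\rho_s(t)=1$.

\begin{thebibliography}{99}
\bibitem{LHCbDs} LHCb Collaboration, JHEP 02 (2024) 032, arXiv:2308.06162.
\bibitem{MYS} M.~K.~Mohapatra, A.~K.~Yadav, S.~Sahoo, arXiv:2409.01269.
\bibitem{AK} K.~Azizi, R.~Khosravi, Phys.\ Rev.\ D 78 (2008) 036005,
arXiv:0806.0590.
\bibitem{RCQM} A.~Faessler, T.~Gutsche, M.~A.~Ivanov, J.~G.~K\"orner,
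V.~E.~Lyubovitskij, hep-ph/0205287.
\bibitem{HPQCD} L.~J.~Cooper, C.~T.~H.~Davies, M.~Wingate, Phys.\ Rev.\ D 105
(2022) 014503, arXiv:2108.11242.
\bibitem{DN} U.~Dey, S.~Nandi, JHEP 04 (2026) 104, arXiv:2509.19445.
\bibitem{DLY} D.~Du, X.~Li, Y.~Yang, hep-ph/9603291.
\bibitem{Aarfi} Z.~Aarfi, Q.~M.~U.~Salam, I.~Ahmed, F.~M.~Bhutta,
M.~A.~Paracha, arXiv:2602.10903.
\bibitem{Ju} W.-L.~Ju, G.-L.~Wang, H.-F.~Fu, T.-H.~Wang, Y.~Jiang, JHEP 04
(2014) 065, arXiv:1307.5492.
\bibitem{Ward} B.~Grinstein, D.~Pirjol, hep-ph/0002216; M.~Beyer, D.~Melikhov,
N.~Nikitin, B.~Stech, hep-ph/0106203; A.~Khodjamirian, D.~Wyler,
hep-ph/0111249.
\bibitem{Bgamma} A.~Kozachuk, D.~Melikhov, N.~Nikitin, arXiv:1712.07926;
M.~A.~Ivanov, D.~Melikhov, arXiv:2107.07247; S.~K\"urten, M.~Zanke, B.~Kubis,
D.~van Dyk, arXiv:2210.09832.
\bibitem{Disp} A.~Khodjamirian, T.~Mannel, Y.-M.~Wang, arXiv:1211.0234;
A.~Bansal, A.~Khodjamirian, T.~Mannel, arXiv:2505.21369.
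\bibitem{GZ} M.~Gell-Mann, F.~Zachariasen, Phys.\ Rev.\ 124 (1961) 953.
\bibitem{Guevara} A.~Guevara, G.~L\'opez Castro, P.~Roig, S.~L.~Tostado,
arXiv:1503.06890.
\bibitem{LB} G.~P.~Lepage, S.~J.~Brodsky, Phys.\ Rev.\ D 22 (1980) 2157.
\bibitem{BFS} M.~Beneke, T.~Feldmann, D.~Seidel, hep-ph/0106067; C.~Bobeth,
G.~Hiller, G.~Piranishvili, arXiv:0709.4174.
\bibitem{PDG} Particle Data Group, Phys.\ Rev.\ D 110 (2024) 030001.
\bibitem{decay} C.~McNeile et al., arXiv:1207.0994; D.~Hatton et al.,
arXiv:2005.01845; Flavour Lattice Averaging Group, arXiv:2111.09849.
\bibitem{Jpsi} J.~Harrison, C.~T.~H.~Davies, A.~Lytle, arXiv:2007.06957.
\bibitem{LHCb1} LHCb Collaboration, arXiv:1304.4530.
\bibitem{LHCb2} LHCb Collaboration, arXiv:2312.12228.
\end{thebibliography}

\end{document}
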